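\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\begin{center}
{\Large \bf Counting causal triangulations\\[2mm] by their vertex links}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent {\bf Abstract.} We give a short proof of the theorem of Durhuus and Jonsson that there are at most exponentially many 3-dimensional causal triangulations with a given number of tetrahedra. A causal slice is determined by its in-boundary and the rooted links of the vertices of that boundary, so the bound follows from Tutte's count of planar triangulations. The same argument gives their bound for boundaries of fixed genus, and their bound in four dimensions, which assumes an exponential bound for triangulated 3-spheres.

\section{Introduction}

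In discrete models of quantum gravity one sums over a class of triangulations with a weight that decays exponentially in the volume \cite{adj}. Such a sum can converge only if the number $N(V)$ of triangulations in the class with $V$ top-dimensional simplices obeys
\begin{equation}\label{b}
N(V)\leq C^V
\end{equation}
for a constant $C$. For the 2-sphere this follows from the work of Tutte \cite{tutte}. For the 3-sphere it holds for locally constructible triangulations \cite{dj95,bz} and for a larger class \cite{bp}, while the general case remains open, see \cite{dp}.

Causal triangulations \cite{al,ajl} are stacks of \emph{causal slices}. A slice is a triangulated cylinder whose vertices lie on its two ends, the in-boundary and the out-boundary, and whose interior simplices all meet both ends. Durhuus and Jonsson \cite{dj} obtained three results about them.

\begin{itemize}
\item[{\bf A}] Causal triangulations of $S^2\times[0,1]$ obey \eqref{b}.
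\item[{\bf B}] If the slices may be arbitrary oriented 3-manifolds with two boundary components, then the two ends still have the same genus, and \eqref{b} holds for each fixed genus.
\item[{\bf C}] If triangulations of $S^3$ obey \eqref{b}, then so do causal triangulations of $S^3\times[0,1]$.
\end{itemize}

Their proof, the only earlier one known to us, cuts a slice halfway between its ends. The resulting \emph{midsection} is a coloured cell complex, which also appears in \cite{ajl,dl} and is characterized in \cite{dj2}. One has to find its topology, subdivide it into a coloured triangulation from which it can be recovered, and then rebuild the slice from it. The last step goes through the different types of simplices around a vertex and is done separately in dimensions 3 and 4.

Here we prove {\bf A}, {\bf B} and {\bf C} without the midsection. We record instead the link of each vertex of the in-boundary. These links are already simplicial complexes, and they are balls because the slice is a manifold. Neighbouring links can be fitted together in at most one way, since they are anchored to a common boundary simplex. The argument needs no case analysis, makes no use of the global topology of the slice, and is the same in both dimensions.

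The model for this encoding is the 2-dimensional one of Ambj{\o}rn and Loll \cite{al}, who describe a strip by the number of forward edges at each vertex. Stars of boundary vertices also occur in \cite{dj}, as a tool for analysing the midsection. No result of \cite{dj} is used below.

Section 2 contains the definitions. Statements {\bf A} and {\bf B} are proved in Section 3 and {\bf C} in Section 4.

\section{Preliminaries}

All complexes are finite abstract simplicial complexes, and a complex is called a manifold if its geometric realization is a connected manifold, possibly with boundary. In a $d$-dimensional complex $X$ the $d$-simplices are called \emph{facets} and the $(d-1)$-simplices \emph{ridges}. We write $X^0$ for the vertex set and $|X|$ for the number of facets. The \emph{star} $\st_X(\sigma)$ consists of the simplices containing $\sigma$ together with their faces. The \emph{link} $\lk_X(\sigma)$ consists of the simplices of the star that are disjoint from $\sigma$. Two facets are \emph{adjacent} if they intersect in a ridge. A union of facets is \emph{strongly connected} if any two of them are joined within it by a chain of successively adjacent facets.

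We use the following basic properties of triangulated manifolds, see e.g.\ \cite{seifert}. A boundary ridge lies in one facet and any other ridge lies in two. The star of every simplex is strongly connected. In a 3-manifold $K$ the link of a boundary simplex $\sigma$ is a disc, an arc or a point, with boundary $\lk_{\pa K}(\sigma)$.

The objects to be counted are those of \cite{dj}.

\medskip
\noindent
{\bf Definition 1.} A \emph{causal slice} of dimension $D$ is a complex $K$, with each vertex coloured red or blue, such that
\begin{enumerate}
\item[(i)] $K$ triangulates $S^{D-1}\times[0,1]$;
\item[(ii)] the simplices with only red vertices form one boundary component $\pa K_{\rm red}$, and those with only blue vertices form the other, $\pa K_{\rm blue}$.
\end{enumerate}
A \emph{causal triangulation} is a union $M=K^1\cup\dots\cup K^N$ of $N\geq1$ causal slices which are disjoint apart from the identifications $\pa K^i_{\rm blue}=\pa K^{i+1}_{\rm red}$ of uncoloured complexes. Its \emph{in-boundary} is $\pa K^1_{\rm red}$.

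\medskip

By (ii), every facet and every interior ridge of a slice has vertices of both colours.

A slice or causal triangulation with in-boundary $\Sigma$ is said to lie \emph{over} $\Sigma$. Two of them are \emph{equivalent over} $\Sigma$ if there is an isomorphism between them which takes slices to slices and fixes every vertex of $\Sigma$. A \emph{root} of a triangulated sphere is a facet with an ordering of its vertices. Isomorphisms of rooted spheres are required to preserve the root and its ordering.

We now describe the encoding. Given $\Sigma$, fix for each $r\in\Sigma^0$ an ordered facet $\Delta_r$ of $\Sigma$ containing $r$. For a slice $K$ over $\Sigma$ we set
\begin{equation}\label{T}
T_r(K)=\lk_K(r)\cup\st_\Sigma(r),
\end{equation}
with root $\Delta_r$. This is the link of $r$ with its boundary coned off, the apex of the cone being $r$ itself. For $D=3$ the link is a disc, so $T_r(K)$ is a rooted triangulated 2-sphere.

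The next lemma is the familiar reason why rooted triangulations have no symmetries.

\medskip
\noindent
{\bf Lemma 1.} {\it Let $f$ and $g$ be injective simplicial maps from a strongly connected $d$-dimensional complex to a $d$-manifold. If they agree on the vertices of one facet, then $f=g$.}

\medskip
\noindent
{\bf Proof.} Suppose they agree on the vertices of a facet $t$, and let $u$ be adjacent to $t$. The facets $f(u)$ and $g(u)$ both contain the ridge $f(t\cap u)$ and differ from $f(t)$, so they coincide. Hence $f$ and $g$ agree on the remaining vertex of $u$ as well. By strong connectivity they agree everywhere. \hfill$\square$

\section{The 3-dimensional case}

We begin with {\bf A} and turn to general boundary topology afterwards.

\medskip
\noindent
{\bf Theorem 1.} {\it There is a constant $C_3$ such that, for every $V$, the number $N_3(V)$ of isomorphism classes of 3-dimensional causal triangulations with $V$ tetrahedra is at most $C_3^V$.}

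\medskip
\noindent
{\bf Proof.} We write $D$ for 3, so that the proof can be reused in Section 4. By \cite{tutte}, the number of rooted triangulated 2-spheres with $2k\geq 4$ triangles is
$$
\frac{2\,(4k-3)!}{k!\,(3k-1)!}\leq\binom{4k}{k}\leq 4^{2k}.
$$
Hence there is an $x\in(0,1)$, for instance $x=1/12$, such that
\begin{equation}\label{x}
\sum_T x^{|T|}\leq\frac12,
\end{equation}
where $T$ runs over the isomorphism classes of rooted triangulated $(D-1)$-spheres. Put $y=x^{2D}$.

(i) \emph{One slice.} Let $K$ be a slice over $\Sigma$. A facet of $K$ has at most $D$ red vertices. In particular it contains at most one facet of $\Sigma$, so $|\Sigma|\leq|K|$. Counting the two parts of \eqref{T} separately, we get
$$
\sum_{r\in\Sigma^0}|T_r(K)|\leq D|K|+D|\Sigma|\leq 2D|K|.
$$
By Lemma 2 below, the isomorphism classes of the rooted spheres $T_r(K)$, $r\in\Sigma^0$, determine $K$ up to equivalence over $\Sigma$. Summing over one representative $K$ of each equivalence class therefore gives
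\begin{equation}\label{one}
\sum_K y^{|K|}\leq\sum_K\prod_{r\in\Sigma^0}x^{|T_r(K)|}
\leq\prod_{r\in\Sigma^0}\Big(\sum_T x^{|T|}\Big)\leq\frac12 .
\end{equation}

(ii) \emph{Several slices.} Let $Z_N(\Sigma)$ be the sum of $y^{|M|}$ over the equivalence classes of causal triangulations $M$ over $\Sigma$ with $N$ slices, and put $Z_0=1$. We may take the first slice of $M$ to be one of the representatives $K$. The other slices lie over $\pa K_{\rm blue}$, and any equivalence over $\pa K_{\rm blue}$ extends to $K$ by the identity. Thus, by \eqref{one} and induction on $N$,
$$
Z_N(\Sigma)\leq\sum_K y^{|K|}Z_{N-1}(\pa K_{\rm blue})\leq 2^{-N}
$$
for all $\Sigma$. So $\sum_{N\geq1}Z_N(\Sigma)\leq1$, and at most $y^{-V}$ classes over $\Sigma$ have $V$ facets.

(iii) \emph{The in-boundary.} If $|M|=V$, the in-boundary of $M$ is a $(D-1)$-sphere with at most $V$ facets. By \eqref{x} there are at most $x^{-V}$ of these up to isomorphism. Altogether there are at most $x^{-(2D+1)V}$ possibilities for $M$. \hfill$\square$

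\medskip
\noindent
{\bf Lemma 2.} {\it Let $K$ and $K'$ be causal slices over $\Sigma$, of any dimension $D\geq3$. Suppose that for each $r\in\Sigma^0$ there is an isomorphism $\varphi_r:T_r(K)\to T_r(K')$ fixing the vertices of $\Delta_r$. Then $K$ and $K'$ are equivalent over $\Sigma$.}

\medskip
\noindent
{\bf Proof.} Lemma 1, applied to $\varphi_r$ and the inclusion of $\st_\Sigma(r)$ in $T_r(K')$, shows that $\varphi_r$ is the identity on $\st_\Sigma(r)$. The simplices of $T_r(K)$ not containing $r$ are those of $\lk_K(r)$, and likewise for $K'$. Since $\varphi_r$ fixes $r$, the same map of vertices is an isomorphism
$$
\varphi_r:\st_K(r)\to\st_{K'}(r).
$$
These stars cover $K$ and $K'$. We show that the maps $\varphi_r$ fit together.

Let $r$ and $s$ be distinct red vertices of a facet of $K$. The edge $rs$ belongs to $\Sigma$, so it lies in a facet $\Delta$ of $\Sigma$. Both $\varphi_r$ and $\varphi_s$ fix the vertices of $\Delta$, and so both take the only facet of $K$ containing $\Delta$ to the only facet of $K'$ containing $\Delta$. They therefore agree on the vertices of that facet, and by Lemma 1 on all of $\st_K(rs)$. Consequently, for each facet $t$ of $K$, the restriction $\varphi_t$ of $\varphi_r$ to $t$ is the same for all red vertices $r\in t$.

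If $t$ and $u$ are adjacent facets, then $t\cap u$ is an interior ridge and so has a red vertex $r$. Both $\varphi_t$ and $\varphi_u$ are restrictions of $\varphi_r$, so they agree on $t\cap u$. Since the star of any vertex $v$ is strongly connected, $\varphi_t(v)$ is the same for all facets $t$ containing $v$.

We thus have a simplicial map $\varphi:K\to K'$ which extends every $\varphi_r$ and in particular fixes $\Sigma^0$. In the same way the maps $\varphi_r^{-1}$ extend to a simplicial map $K'\to K$. It is inverse to $\varphi$ on the star of each red vertex, and hence everywhere. \hfill$\square$

\medskip
\noindent
{\bf Remark.} The proof gives $C_3=12^7$, which we have not tried to improve. Causal triangulations of the sphere $S^D$ are obtained by attaching a cone to each end of a causal triangulation. As this only adds facets, an exponential bound for cylinders implies one for spheres.

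\medskip

We now drop the requirement that the slices be cylinders, again following \cite{dj}.

\medskip
\noindent
{\bf Definition 2.} \emph{Generalized} causal slices and triangulations are defined as in Definition 1, with (i) weakened to the condition that $K$ be an oriented $D$-manifold with two boundary components.

\medskip
\noindent
{\bf Lemma 3.} {\it The two boundary components of a 3-dimensional generalized causal triangulation are homeomorphic.}

\medskip
\noindent
{\bf Proof.} It is enough to treat one slice $K$. We use a double count of the kind that proves the Dehn--Sommerville relations; all simplices in it are nonempty. For $\sigma\in\pa K_{\rm red}$ the link of $\sigma$ has Euler characteristic 1, so
$$
\sum_{\tau\in K,\ \tau\supseteq\sigma}(-1)^{\dim\sigma+\dim\tau}=1-\chi(\lk_K(\sigma))=0 .
$$
Sum this over $\sigma\in\pa K_{\rm red}$. For fixed $\tau$, the simplex $\sigma$ ranges over all nonempty sets of red vertices of $\tau$. Hence $\sum_\sigma(-1)^{\dim\sigma}$ is 1 if $\tau$ has a red vertex and 0 if $\tau\in\pa K_{\rm blue}$. We obtain $\chi(K)-\chi(\pa K_{\rm blue})=0$, and by symmetry $\chi(K)=\chi(\pa K_{\rm red})$. Closed connected orientable surfaces with equal Euler characteristic are homeomorphic. \hfill$\square$

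\medskip
\noindent
{\bf Theorem 2.} {\it Over any triangulated surface $\Sigma$ there are, up to equivalence, at most $12^{6V}$ generalized causal triangulations with $V$ tetrahedra. For each $g$ there is a constant $C_{3,g}$ such that at most $C_{3,g}^V$ isomorphism classes of generalized causal triangulations have $V$ tetrahedra and boundary components of genus $g$.}

\medskip
\noindent
{\bf Proof.} The complexes $T_r(K)$ are 2-spheres whatever the topology of the 3-manifold $K$. Neither Lemma 2 nor steps (i) and (ii) of the proof of Theorem 1 use that the slices are cylinders, so the first claim holds. For step (iii) we use the theorem of Bender and Canfield \cite{bc} that the number of rooted maps with $n$ edges on the orientable surface of genus $g$ is asymptotic to $t_g\,n^{5(g-1)/2}12^n$ for a constant $t_g>0$. The in-boundary has at most $3V/2$ edges, so the number of choices for it is exponentially bounded in $V$. \hfill$\square$

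\section{The 4-dimensional case}

Let $M_3(V)$ count the triangulations of $S^3$ with $V$ tetrahedra and $N_4(V)$ the 4-dimensional causal triangulations with $V$ facets, both up to isomorphism.

\medskip
\noindent
{\bf Theorem 3.} {\it Suppose that $M_3(V)\leq C^V$ for some $C$ and all $V$. Then $N_4(V)\leq C_4^V$ for some $C_4$ and all $V$.}

\medskip
\noindent
{\bf Proof.} We first check that $T_r(K)$ is a 3-sphere. Attaching a cone to each end of the slice $K$ gives a closed 4-manifold. The link of $r$ in this manifold is $T_r(K)$, with the apex of the cone over $\pa K_{\rm red}$ in place of $r$. It is a standard fact that a vertex link in a triangulated closed 4-manifold is a closed simply connected 3-manifold. By Perelman's theorem, see \cite{mt}, such a manifold is homeomorphic to $S^3$.

A 3-sphere with $n$ tetrahedra has $24n\leq24^n$ roots. Taking $C\geq1$, we see that \eqref{x} holds for $D=4$ with $x=1/(72C)$. Steps (i)--(iii) of the proof of Theorem 1 now give $N_4(V)\leq(72C)^{9V}$. \hfill$\square$

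\medskip
\noindent
{\bf Remark.} Perelman's theorem is also used in \cite{dj}, where it identifies the midsection. Here it serves only to identify vertex links, so it is not needed if the slices are assumed to be combinatorial manifolds.

\begin{thebibliography}{99}

\bibitem{adj} J. Ambj{\o}rn, B. Durhuus and T. Jonsson, {\it Three-dimensional simplicial quantum gravity and generalized matrix models}, Mod. Phys. Lett. A {\bf 6} (1991) 1133--1146.

\bibitem{tutte} W. T. Tutte, {\it A census of planar triangulations}, Canad. J. Math. {\bf 14} (1962) 21--38.

\bibitem{dj95} B. Durhuus and T. Jonsson, {\it Remarks on the entropy of 3-manifolds}, Nucl. Phys. B {\bf 445} (1995) 182--192.

\bibitem{bz} B. Benedetti and G. M. Ziegler, {\it On locally constructible spheres and balls}, Acta Math. {\bf 206} (2011) 205--243.

\bibitem{bp} B. Benedetti and M. Pavelka, {\it 2-LC triangulated manifolds are exponentially many}, Ann. Inst. Henri Poincar\'e D {\bf 11} (2024) 363--382.

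\bibitem{dp} B. Durhuus and M. Pavelka, {\it Counting triangulated 3-spheres, nuclei, and polyhedra}, arXiv:2611.16518.

\bibitem{al} J. Ambj{\o}rn and R. Loll, {\it Non-perturbative Lorentzian quantum gravity, causality and topology change}, Nucl. Phys. B {\bf 536} (1998) 407--434.

\bibitem{ajl} J. Ambj{\o}rn, J. Jurkiewicz and R. Loll, {\it Nonperturbative 3D Lorentzian quantum gravity}, Phys. Rev. D {\bf 64} (2001) 044011.

\bibitem{dj} B. Durhuus and T. Jonsson, {\it Exponential bounds on the number of causal triangulations}, Commun. Math. Phys. {\bf 340} (2015) 105--124, arXiv:1408.2101.

\bibitem{dl} B. Dittrich and R. Loll, {\it Counting a black hole in Lorentzian product triangulations}, arXiv:gr-qc/0506035.

\bibitem{dj2} B. Durhuus and T. Jonsson, {\it The structure of spatial slices of 3-dimensional causal triangulations}, Ann. Inst. Henri Poincar\'e D {\bf 7} (2020) 365--393.

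\bibitem{seifert} H. Seifert and W. Threlfall, {\it A textbook of topology}, Academic Press, New York (1980).

\bibitem{bc} E. A. Bender and E. R. Canfield, {\it The asymptotic number of rooted maps on a surface}, J. Combin. Theory Ser. A {\bf 43} (1986) 244--257.

\bibitem{mt} J. Morgan and G. Tian, {\it Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, Amer. Math. Soc., Providence (2007).

\end{thebibliography}

\end{document}
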